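# Annealing Sort Revisited: A Short Analysis via Cuts and Repairs

Claude

*Autonomous unpublished manuscript*

**Abstract**

Annealing sort is a randomized, data-oblivious sorting algorithm in which each cell is compared with random cells at a distance bounded by a decreasing ***temperature***. Goodrich showed that a suitable schedule makes it sort in $O(n\log n)$ time with very high probability. We give a short, self-contained proof of this theorem that tracks a single quantity, the largest number of inversions crossing a cut of the array. The proof covers Goodrich's three-phase schedule, and it shows that a plainer one suffices: halve the temperature in every round, with a constant repetition factor, and finish with $O(\log n)$ bubble passes.

## 1 Introduction

Suppose we wish to sort an array, $A$, of $n$ elements using only ***compare-exchange*** operations, each of which takes two cells and puts the smaller of their values in the left one. Such an algorithm is ***data-oblivious*** if the cells it compares are chosen without looking at the input. This property matters in hardware and in privacy-preserving computation, where the pattern of memory accesses must reveal nothing about the data.

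The network of Ajtai, Komlós, and Szemerédi [1] sorts obliviously with $O(n\log n)$ comparisons, but it is intricate. Simpler methods exist if we allow a small probability of failure on each input [5, 6, 8], and Goodrich's Annealing sort [6] is among the easiest to state. Its analysis has been far longer than its description, and the purpose of this paper is to shorten it.

### 1.1 Previous Related Work

**Annealing Sort.** The theorem we prove is the main result of [6] (Theorem 3.8 there), and the original proof is the only earlier one we know. Building on the analysis of randomized Shellsort [5], it arranges the array in a binary tree of regions and maintains a dirtiness bound for each region that decays exponentially with its distance from the crossover point. The induction treats extreme regions, seven types of ordinary regions, and four central regions separately. It stops at polylogarithmic temperature, where a second phase with a larger repetition factor takes over.

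We keep three ideas from [6]: reducing to arrays of zeroes and ones, observing that a one stays in place only if all of its random partners are ones, and finishing with bubble passes.

**Sorting via Random Pairs.** Olesker-Taylor [9] shows that $O(n\log^2 n)$ comparisons suffice when pairs are drawn with probability inversely proportional to their distance. Bierwirth, Doerr, and Lengler [2] let the distance distribution change over time and obtain a tight bound of $\Theta(n\log^2 n/\log\log n)$. Their model requires all pairs at a given distance to be equally likely at each step, so their lower bound does not apply to the ordered scans of Annealing sort.

**Shellsort.** Du and Wan [4] obtain $O(n\log n)$ expected comparisons for Shellsort with random gaps. They use a potential that shrinks by a factor of four whenever the scale is halved, as ours does. Their potential is a different one, their guarantee is in expectation, and their passes are data-dependent insertion sorts.

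**Comparator Circuits.** We use the known fact that comparators never increase the Hamming distance between two zero-one arrays (e.g., see Cook, Filmus, and Lê [3]).

### 1.2 Our Results

We prove that, for every constant $\rho\ge1$, Annealing sort can be scheduled to run in $O(n\log n)$ time and to fail on any given input with probability at most $n^{-\rho}$.

The idea is as follows. Before a round at temperature $T$, we would like every cut to be crossed by at most $T^2/1000$ inversions. A round may fail to establish the corresponding bound for $T/2$, but a few extra swaps, which we call ***repairs***, will do so, and the number needed has a geometric tail at every temperature. We carry out these repairs on an imaginary copy of the array. The real array stays within Hamming distance $O(\log n)$ of the copy, and the final bubble passes remove the difference.

This argument needs no regions, no Chernoff bounds, and no separate treatment of low temperatures. It also shows that the middle phase of Goodrich's schedule can be dropped, which addresses his question about a simpler schedule [6, Section 4]. The bounds for Spin-the-bottle sort in [6] are independent of this theorem, and we do not revisit them.

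## 2 Annealing Sort

An ***annealing schedule*** consists of integer temperatures, $T_1\ge T_2\ge\cdots\ge T_t$, and repetition factors, $r_1,\ldots,r_t$. Round $j$ of the algorithm consists of an ***up-pass*** followed by a ***down-pass***, as shown in Figure 1. (The schedules in [6] end with an empty round at temperature 0, which we omit.)

```
for j = 1 to t do
    for i = 1 to n−1 do                                  (up-pass)
        repeat r_j times
            pick s uniformly from {i+1, ..., min(n, i+T_j)}
            compare-exchange A[i] and A[s]
    for i = n downto 2 do                                (down-pass)
        repeat r_j times
            pick s uniformly from {max(1, i−T_j), ..., i−1}
            compare-exchange A[s] and A[i]
```

Figure 1: The Annealing sort algorithm of [6]. All random choices are independent.

We call the repetitions for cell $i$ its ***turn***, and the range from which $s$ is drawn its ***window***. Logarithms are base 2, and $n\ge2$. Throughout, we set
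$$r=1000,$$
and we use the following schedule.

- ***Phase 1.*** Perform $\ell=\lceil\log n\rceil$ rounds, at temperatures $2^\ell,2^{\ell-1},\ldots,2$, each with repetition factor $r$.
- ***Phase 2.*** Perform $K=\lceil(\rho+2)\log n\rceil$ rounds at temperature 1, each with repetition factor 1.

This takes $2(n-1)(r\ell+K)$ compare-exchanges, so the running time is $O(n\log n)$. It remains to bound the probability of failure.

### 2.1 Analysis of Phase 1

**The Zero-One Principle.** We start with a standard reduction [5, 6, 7].

**Lemma 2.1:** *If a schedule fails on each zero-one array with probability at most $\epsilon$, then it fails on each array with probability at most $n\epsilon$.*

**Proof:** For an input value $v$, replace the entries greater than $v$ by ones and the others by zeroes. This replacement commutes with every compare-exchange. If the output is unsorted, then so is its image for one of the at most $n$ choices of $v$. ∎

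From now on, $A$ consists of $m$ zeroes and $n-m$ ones. We may assume $0<m<n$, since otherwise $A$ is already sorted.

**Cuts and Repairs.** For each ***cut*** $c\in\{0,\ldots,n\}$, let $a_c$ be the number of ones in $A[1..c]$, and let $b_c$ be the number of zeroes in $A[c+1..n]$. Then
$$b_c=a_c+m-c .$$
Exactly $a_cb_c$ inversions cross the cut, and the quantity we track is
$$W=\max_c\, a_cb_c .$$
A compare-exchange can only move a one right and a zero left, so it never increases any $a_c$ or $b_c$, and hence never increases $W$.

The ***dirtiness*** of $A$ is $D=a_m=b_m$. It is half the Hamming distance from $A$ to its sorted version, and it satisfies $D^2\le W$.

A ***repair*** swaps the leftmost one with the rightmost zero if the array is unsorted, and does nothing otherwise. It decreases both $a_c$ and $b_c$ by 1 at every cut with $a_cb_c>0$, and it leaves the product equal to zero at every other cut.

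**The Effect of One Round.** Say that an array is ***ready*** for temperature $T$ if $T\ge n$ or $W\le T^2/r$. Readiness is preserved by compare-exchanges. For $1\le d\le m$, say that cell $m+1-d$ has ***depth*** $d$. These are the cells that should end up holding zeroes.

**Lemma 2.2 (Window Lemma):** *Apply an up-pass with temperature $T$ and repetition factor at least $r$ to an array that is ready for $T$. For any set $I$ of depths, the probability that all the cells at these depths hold ones after the pass is at most*
$$\prod_{d\in I}p(d),\qquad\text{where } p(d)=e\,(1+d/T)^{-r}.$$

**Proof:** Let cell $i$ have depth $d$, and condition on everything that happens before its turn. The pass does not touch cell $i$ after its turn. So the cell ends the pass with a one only if it holds a one now and every partner chosen in its turn is a one.

Suppose it holds a one now. Then at least $m-(i-1)=d$ zeroes lie to its right. Let its window contain $u$ ones and $z$ zeroes, and put $q=u/(u+z)$. We claim that
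$$q\le\Bigl(1+\frac1r\Bigr)\frac{T}{T+d}.$$
If the window includes cell $n$, as it must when $T\ge n$, then $z\ge d$ and $u\le T$, so $q\le T/(T+d)$. Otherwise, $u+z=T$ and $W\le T^2/r$. The cut $c=i+T$ has $a_c\ge u$ and $b_c\ge d-z$, so $u(d-z)\le T^2/r$. Therefore,
$$u(T+d)=(T-z)(T+z)+u(d-z)\le T^2+T^2/r,$$
and the claim follows, since $q=u/T$.

During the turn, the array does not change until a zero is chosen. Thus, cell $i$ keeps its one with conditional probability at most $q^r\le p(d)$. Multiplying these conditional bounds, in the order of the turns, proves the lemma. ∎

**Lemma 2.3 (Repair Lemma):** *Apply a round with temperature $T$ and repetition factor at least $r$ to an array that is ready for $T$. There is an integer $Z\ge0$, determined by the array and the choices made in this round, such that $E(2^Z)\le2$ and performing $Z$ repairs after the round gives $W\le T^2/(4r)$.*

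**Proof:** Put $B=T^2/(4r)$, and call a cut ***heavy*** if $a_cb_c>B$. For $k\ge1$, define two events:

- $U_k$: after the up-pass, some heavy cut $c\le m$ has $a_c=k$.
- $V_k$: after the down-pass, some heavy cut $c\ge m$ has $b_c=k$.

Let $Z$ be the largest $k$ for which $U_k$ or $V_k$ occurs, or 0 if there is none. Any cut that is heavy at the end of the round was also heavy after the up-pass, so it has $\min\{a_c,b_c\}\le Z$. Hence, $Z$ repairs leave no heavy cut.

Suppose $U_k$ occurs at the cut $c$, so that $m-c+k=b_c>B/k$. Let $d_1<\cdots<d_k$ be the depths of the $k$ ones to the left of this cut. For $1\le h\le k$,
$$d_h\ \ge\ m-c+h\ \ge\ \frac hk\,(m-c+k)\ >\ \frac{hB}{k^2}.$$
So the product of these depths exceeds $P=k!\,(B/k^2)^k$. Take a union bound, using Lemma 2.2, over the $k$-element sets $I$ of depths whose product exceeds $P$. Writing $M=\sum_{d\ge1}d\,p(d)$, and using $k!\ge(k/e)^k$, we get
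$$\Pr(U_k)\ \le\ \frac1P\sum_{|I|=k}\ \prod_{d\in I}d\,p(d)\ \le\ \frac{M^k}{P\,k!}\ \le\ \Bigl(\frac{e^2M}{B}\Bigr)^k .$$
Since $p$ is decreasing and $d\le\int_{d-1}^d2x\,dx$,
$$M\le\int_0^\infty 2x\,p(x)\,dx=\frac{2e\,T^2}{(r-1)(r-2)},
\qquad\text{so}\qquad
\frac{e^2M}{B}\le\frac{8e^3r}{(r-1)(r-2)}<\frac16 .$$
Thus, $\Pr(U_k)\le6^{-k}$.

Reversing the array and interchanging zeroes with ones preserves $W$, turns a down-pass into an up-pass, and turns $V_k$ into $U_k$. The array is still ready for $T$ when the down-pass begins, so $\Pr(V_k)\le6^{-k}$ as well. Therefore,
$$E(2^Z)\le1+\sum_{k\ge1}2^k\cdot2\cdot6^{-k}=2 .\qquad∎$$

**Bounding Dirtiness after All the Rounds.** The algorithm does not perform these repairs. The next lemma shows that each omitted repair costs at most one unit of dirtiness at the end.

**Lemma 2.4 (Shadow Lemma):** *Apply $t$ rounds to a zero-one array, where $T_1\ge n$, each $T_{j+1}\ge T_j/2$, and each $r_j\ge r$. Then the final dirtiness satisfies*
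$$E(2^D)\le 2^{\,t+\lfloor T_t/60\rfloor}.$$

**Proof:** Alongside $A$, maintain a ***shadow*** array, $A^*$, initially equal to $A$. In round $j$, apply the same compare-exchanges to both arrays. Then apply to $A^*$ alone the $Z_j$ repairs that Lemma 2.3 prescribes for it.

The lemma does apply in every round. The shadow is ready for $T_1$ because $T_1\ge n$, and after the repairs of round $j$ it has $W\le T_j^2/(4r)\le T_{j+1}^2/r$, so it is ready for $T_{j+1}$. Each round uses fresh random choices, so $E(2^{Z_j})\le2$ conditional on any outcome of the earlier rounds. Hence,
$$E\bigl(2^{Z_1+\cdots+Z_t}\bigr)\le2^t .$$
At the end, the shadow has dirtiness at most $\sqrt{T_t^2/(4r)}<T_t/60$.

Now consider the Hamming distance between $A$ and $A^*$. A repair increases it by at most 2. A compare-exchange applied to both arrays does not increase it: two sorted pairs of bits, with sums $x$ and $y$, differ in exactly $|x-y|$ places, and they differed in at least that many before being sorted. So the final distance is at most $2(Z_1+\cdots+Z_t)$. The two arrays have the same sorted version, so the triangle inequality gives
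$$D\le\lfloor T_t/60\rfloor+Z_1+\cdots+Z_t$$
for the dirtiness of $A$. The lemma follows. ∎

### 2.2 Analysis of Phase 2

At temperature 1, a round is a pair of bubble passes.

**Lemma 2.5:** *On a zero-one array, a round at temperature 1 performs exactly one repair. In particular, $D$ such rounds sort an array of dirtiness $D$.*

**Proof:** A sorted array is left unchanged. An unsorted array has the form $0^x\,1\,w\,0\,1^y$, for some string $w$. The up-pass carries the leftmost one to the right end, giving $0^x\,w\,0\,1^{y+1}$. The down-pass then carries the rightmost zero to the left end, giving $0^x\,0\,w\,1\,1^y$. This is a repair, and it decreases $D=a_m$ by 1. ∎

Suppose, then, that $t$ rounds as in Lemma 2.4 are followed by $K$ rounds at temperature 1. By Lemma 2.5, a zero-one input is left unsorted only if $2^D\ge2^{K+1}$ after the first $t$ rounds. By Markov's inequality and Lemmas 2.4 and 2.1, any input is left unsorted with probability at most
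$$n\cdot2^{\,t+\lfloor T_t/60\rfloor-K-1}. \tag{1}$$
For our schedule, $t=\ell$, $T_t=2$, and $2^\ell<2n$, so (1) is at most $n^22^{-K}\le n^{-\rho}$. This gives us the main theorem.

**Theorem 2.6:** *For every constant $\rho\ge1$ and every $n\ge2$, there is an annealing schedule with which Annealing sort runs in $O(n\log n)$ time and sorts any given array of $n$ elements with probability at least $1-n^{-\rho}$.*

**The Three-Phase Schedule.** The same bound applies to the schedule of [6], with temperatures rounded up to integers. Its first two phases lower the temperature from $2n$ to $g\log n$, for a constant $g$, by a factor of at most 2 per round, in $t\le2\log n+O(1)$ rounds. Their repetition factors are a constant and $\Theta(\log n/\log\log n)$, respectively, and both may be taken to be at least 1000. Its third phase consists of $g\log n$ rounds at temperature 1. Thus, (1) bounds its failure probability by $O(n^{3-59g/60})$, which is at most $n^{-\rho}$ for a large enough constant $g$ and all large $n$.

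## 3 Conclusion

We have shown that Annealing sort succeeds in $O(n\log n)$ time with very high probability, using one invariant and a shadow array that absorbs the occasional violations of it. Two questions remain open.

- We made no attempt to optimize the repetition factor of 1000. What is the smallest factor for which the halving schedule succeeds with very high probability?
- The Window Lemma relies on the order of the scan, which lets a single pass carry an element a long way. Can a similar argument with repairs be given for a simple randomized network of depth $O(\log n)$, of the kind sought in [6]?
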